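# A short proof of the Sormani–Wenger non-cancellation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sormani and Wenger proved that integral currents with linearly locally connected supports cannot cancel in a weak limit. We give a direct proof from the basic calculus of metric currents. It uses no Lang–Schlichenmaier extension theory, no isoperimetric inequality and no flat convergence. It also removes the Lipschitz connectedness hypothesis, needs only one of the two dimension hypotheses, and improves the constants.

## 1. Introduction

Throughout, $Z$ is a complete metric space and $\mathbf I_k(Z)$ is the group of Ambrosio–Kirchheim integral $k$-currents [AK]. Open and closed balls are written $B$ and $\bar B$.

A subset $A$ of a metric space $X$ is *$\lambda$-linearly locally $m$-connected in $X$* if, for $0\le k\le m$, $a\in A$ and $t>0$, every continuous map $S^k\to A\cap\bar B(a,t)$ extends to a continuous map of the $(k+1)$-disc into $X\cap\bar B(a,\lambda t)$. This property passes to subsets of $A$.

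**Theorem.** *Let $m\ge1$, $\lambda\ge1$, $r>0$, and put $\Lambda=m\lambda^m$. Let $T_n\to T$ weakly in $\mathbf I_m(Z)$, with $\sup_n\mathbf M(T_n)<\infty$. Suppose that each $X_n=\operatorname{spt}T_n$ is compact and $\mathcal H^{m+1}(X_n)=0$. Let $z_n\in X_n$ converge to $z$. Suppose that, for large $n$, the ball $B(z_n,r)$ misses $\operatorname{spt}\partial T_n$ and $X_n\cap B(z_n,r)$ is $\lambda$-linearly locally $m$-connected in $X_n$. Then*
$$\|T\|(B(z,s))\ \ge\ \frac{s^m}{m!\,(144\Lambda)^{m-1}}\qquad\text{for }0\le s\le\frac r{12\Lambda}.$$
*In particular, $z\in\operatorname{spt}T$, and $\|T\|$ has positive lower $m$-density at $z$.*

### Previous results

The main theorem of Sormani and Wenger [SW, Theorem 1.3] gives
$$\|T\|(B(z,s))\ge C(m)\lambda^{-m(m+1)}s^m\qquad\text{for }0\le s\le 2^{-(m+6)}\lambda^{-(m+1)}r.$$
It assumes in addition that the boundary masses are bounded, and that each $X_n$ is Lipschitz $m$-connected in the small and has both Hausdorff and Nagata dimension $<m+1$. Since $12m\le2^{m+6}$, our theorem contains theirs.

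I know of no other proof of their theorem in this generality. For a single space, lower volume bounds were proved by Greene and Petersen [GP] for Riemannian manifolds, and by Basso, Marti and Wenger [BMW] for the fundamental current of a metric manifold. The filling-volume method of [SW] is developed further in [PS].

### What is new

The proof in [SW] rests on three substantial outside results. We replace each by a short argument, given in full, about one notion: a cycle is *essential* at scale $\varepsilon$ if a cochain that is closed at that scale detects it.

| Input to the proof in [SW] | Replacement |
|---|---|
| The isoperimetric inequality in $\ell^\infty$, and the resulting comparison of filling radius with filling volume [G, W1] | Essential cycles have large mass, by slicing (§3) |
| Adapted Lang–Schlichenmaier extension theorems [LS] | Boundaries of balls are essential, by filling in continuous simplices (§4) |
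| Wenger's theorem that weak convergence implies flat convergence [W2] | Limits of essential cycles are essential, because the pairing is an integer (§5) |

No filling current is constructed, and $Z$ is never enlarged. The exponent of $\lambda$ improves from $m(m+1)$ to $m(m-1)$. The optional §7 shows that Nagata dimension $\le m$ can replace the Hausdorff measure hypothesis. This answers the question after Example 5.3 of [SW].

Several ideas are borrowed. Almost minimal partitions come from Papasoglu [Pap], as refined by Nabutovsky [N]. Alpert [Al] extracts homological information from the $0$-strata of such partitions. The computation in Proposition 2 is Weil's Čech–de Rham zigzag. Filling in simplices one dimension at a time is as in [G, GP]. The statement about measures in Lemma 5 is due to Pachl [Pac] (see also [HSWZ]), and we include a proof.

## 2. Currents and cochains

### Standard facts

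We use the following facts from [AK, §§2–5 and Theorem 8.6]. Let $R\in\mathbf I_k(Z)$. For fixed Lipschitz $f_1,\dots,f_k$, the functional $f_0\mapsto R(f_0,\dots,f_k)$ is a signed measure dominated by $\prod_{i\ge1}\operatorname{Lip}(f_i)\,\|R\|$.

**(L) Locality.** $R(f_0,\dots,f_k)=0$ if $\operatorname{spt}R\cap\{f_0\ne0\}$ is covered by finitely many Borel sets, on each of which one of $f_1,\dots,f_k$ is constant.

**(A) Alternation.** $R$ is alternating in $f_1,\dots,f_k$. For bounded Lipschitz $f_0,f_1$,
$$R(f_0,f_1,f_2,\dots)+R(f_1,f_0,f_2,\dots)=\partial R(f_0f_1,f_2,\dots).$$

**(S) Slicing.** Let $k\ge1$, $y\in Z$ and $B_t=\bar B(y,t)$. For almost every $t$, the current $R\llcorner B_t$ is integral, and
$$\operatorname{sl}_tR:=\partial(R\llcorner B_t)-(\partial R)\llcorner B_t$$
is supported in $\{d(y,\cdot)=t\}$. Moreover, $\int_0^s\mathbf M(\operatorname{sl}_tR)\,dt\le\|R\|(B(y,s))$.

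**(I) Integrality.** Boundaries of integral currents are integral. An integral $0$-current is a finite integer combination of point masses. If $k\ge1$, $U$ is open and $\pi:Z\to\mathbb R^k$ is Lipschitz, then $\pi_\#(R\llcorner U)$ is given by a density in $L^1(\mathbb R^k)$.

A point $y$ lies in $\operatorname{spt}R$ exactly when $R$ is nonzero on Lipschitz tuples whose first entry is supported arbitrarily close to $y$. Hence
$$R_n\to R\text{ weakly and }y\in\operatorname{spt}R\quad\Longrightarrow\quad d(y,\operatorname{spt}R_n)\to0.\tag{1}$$
A *cycle* is an integral current with zero boundary, or any integral $0$-current.

We also use two textbook facts. The first is Schur's theorem: weakly null sequences in $\ell^1$ are norm null. The second is barycentric subdivision [H, Proposition 2.21 and its proof]. Given an open cover, call a singular simplex *small* if it lies in one member. Then there is a chain map $P$ that fixes small simplices and sends every simplex $\sigma$ to a combination of small simplices lying in the image of $\sigma$.

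### The pairing

A *$k$-cochain* is an arbitrary function $b:Z^{k+1}\to\mathbb R$. Its coboundary is
$$\delta b(y_0,\dots,y_{k+1})=\sum_i(-1)^ib(y_0,\dots,\widehat{y_i},\dots,y_{k+1}).$$
We call $b$ *$\varepsilon$-closed along $K$* if $\delta b$ vanishes on every tuple contained in a ball $\bar B(a,\varepsilon)$ with $a\in K$.

An *$\varepsilon$-partition of unity* on a compact set $K$ is a finite family of Lipschitz functions $\phi_j:Z\to[0,1]$ with centres $q_j$, such that $\sum\phi_j=1$ on $K$ and $\phi_j=0$ outside $B(q_j,\varepsilon)$. For example, if every point of $K$ is within $2\eta$ of one of $q_1,\dots,q_N$, then
$$\phi_j=\frac{\psi_j}{\max\{\eta,\sum_i\psi_i\}},\qquad\psi_j=(3\eta-d(\cdot,q_j))_+\tag{2}$$
is a $3\eta$-partition of unity, with Lipschitz constants at most $(N+1)/\eta$.

For $R\in\mathbf I_k(Z)$ supported in $K$, define
$$\langle R,b\rangle=\sum_{J=(j_0,\dots,j_k)}b(q_J)\,R(\phi_J),$$
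where $q_J=(q_{j_0},\dots,q_{j_k})$ and $\phi_J=(\phi_{j_0},\dots,\phi_{j_k})$. By (L), applied to the sets $\{\phi_{j_i}=0\}$,
$$R(\phi_J)\ne0\quad\Longrightarrow\quad q_J\text{ lies in }B(a,\varepsilon)\text{ for some }a\in\operatorname{spt}R.\tag{3}$$
For a $(k-1)$-cochain $b$ we have Stokes' formula
$$\langle R,\delta b\rangle=\langle\partial R,b\rangle.\tag{4}$$
Indeed, in the $i$-th term of $\delta b$, summing over $j_i$ puts the constant $1$ in slot $i$ of $R$. This gives zero for $i\ge1$, and $\langle\partial R,b\rangle$ for $i=0$.

**Definition.** A compactly supported $k$-cycle $S$ is *$\varepsilon$-essential* if $\langle S,b\rangle\neq0$ for some $k$-cochain $b$ that is $\varepsilon$-closed along $\operatorname{spt}S$ and some $\varepsilon$-partition of unity on $\operatorname{spt}S$.

## 3. Essential cycles have large mass

Let $(R_\alpha)$ be a finite family of cycles of positive dimension, supported in a compact set $K$, and fix $\varepsilon>0$. Call a finite Borel partition of $K$ *admissible* if each member $V$ lies in a ball $\bar B(p_V,\varepsilon)$ and all the currents $R_\alpha\llcorner V$ are integral. Put
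$$\mu=\sum_\alpha\|R_\alpha\|,\qquad\mu'=\sum_{\alpha,V}\|\partial(R_\alpha\llcorner V)\|.$$

**Lemma 1.** *For every $\gamma>0$ there is an admissible partition such that*
$$\mu(\bar B(y,t))\ge\frac12\int_0^t\mu'(\bar B(y,\tau))\,d\tau-\gamma\qquad\text{for all }y\in Z,\ 0\le t\le\varepsilon.$$

*Proof.* Admissible partitions exist. Cover $K$ by finitely many balls of radius $\varepsilon/2$, and use (S) to cut off slightly larger concentric balls one after another.

Choose an admissible partition whose cost $\mu'(Z)$ is within $\gamma/\varepsilon$ of the infimum. Let $B=\bar B(y,\tau)$. For almost every $\tau<\varepsilon$, the sets $V\setminus B$ together with $K\cap B$ form another admissible partition, and
$$\partial(R_\alpha\llcorner(V\setminus B))=(\partial(R_\alpha\llcorner V))\llcorner(Z\setminus B)-\operatorname{sl}_\tau(R_\alpha\llcorner V),$$
$$\partial(R_\alpha\llcorner B)=\sum_V\operatorname{sl}_\tau(R_\alpha\llcorner V).$$
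Comparing costs gives
$$\mu'(B)\le2\sum_{\alpha,V}\mathbf M(\operatorname{sl}_\tau(R_\alpha\llcorner V))+\gamma/\varepsilon.$$
Integrate over $\tau\in(0,t)$ and apply (S). ∎

**Proposition 2.** *Let $S$ be a $k$-cycle with compact support $K$, and let $b$ be a $k$-cochain that is $\varepsilon$-closed along $K$.*

1. *The number $\langle S,b\rangle$ is the same for all $\varepsilon$-partitions of unity on $K$.*
2. *It is an integer if $b$ is integer-valued.*
3. *If it is nonzero, then $\mathbf M(S)\ge(\varepsilon/2)^k/k!$.*

*Proof.* Fix $\gamma>0$ and put $S_\emptyset=S$. For $l=1,\dots,k$, apply Lemma 1 to the family $(S_{V_1\dots V_{l-1}})$ to get a partition $\mathcal P_l$ of $K$, and set
$$S_{V_1\dots V_l}=\partial(S_{V_1\dots V_{l-1}}\llcorner V_l),\qquad V_l\in\mathcal P_l.$$
Write $\mathbf V=(V_1,\dots,V_l)$, and let $\mathbf V\setminus i$ be this list with $V_i$ omitted. Since $\sum_{V_i}S_{V_1\dots V_i}=\partial S_{V_1\dots V_{i-1}}=0$, linearity gives
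$$\sum_{V_i}S_{\mathbf V}=0\quad(i\le l),\qquad\sum_{V_i}S_{\mathbf V\setminus l}\llcorner V_l=0\quad(i<l).\tag{5}$$

Let $b_{\mathbf V}$ be the $(k-l)$-cochain $b(p_{V_1},\dots,p_{V_l},\,\cdot\,)$. If $a\in K\cap\overline{V_1}\cap\dots\cap\overline{V_l}$, then all the $p_{V_i}$ lie in $\bar B(a,\varepsilon)$. On tuples in this ball, the equation $\delta b=0$ therefore gives
$$\delta(b_{\mathbf V})=\sum_{i=1}^l(-1)^{l-i}b_{\mathbf V\setminus i}.\tag{6}$$

Fix any $\varepsilon$-partition of unity. For $l\ge1$, (4), (3) and (6) give
$$\sum_{\mathbf V}\langle S_{\mathbf V},b_{\mathbf V}\rangle=\sum_{i=1}^l(-1)^{l-i}\sum_{\mathbf V}\langle S_{\mathbf V\setminus l}\llcorner V_l,\ b_{\mathbf V\setminus i}\rangle.$$
The terms with $i<l$ vanish by (5). After summing over $V_l$, the term $i=l$ is the left side with $l-1$ in place of $l$. So the left side does not depend on $l$.

For $l=k$, each $S_{\mathbf V}$ is a $0$-current with integer weights $\theta_{\mathbf V}(y)$. Thus
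$$\langle S,b\rangle=\sum_{y,j}\phi_j(y)\sum_{\mathbf V}\theta_{\mathbf V}(y)\,b_{\mathbf V}(q_j).$$
If $\phi_j(y)\ne0$, then (6) and (5) give $\sum_{\mathbf V}\theta_{\mathbf V}(y)\,\delta(b_{\mathbf V})(y,q_j)=0$. We may therefore replace $q_j$ by $y$, and obtain
$$\langle S,b\rangle=\sum_{\mathbf V,y}\theta_{\mathbf V}(y)\,b(p_{V_1},\dots,p_{V_k},y).$$
This proves parts 1 and 2.

If the sum is nonzero, some $\theta_{\mathbf V}(y)$ is a nonzero integer. For this $y$, put $v_l(t)=\sum\|S_{V_1\dots V_l}\|(\bar B(y,t))$. Then $v_k\ge1$, and Lemma 1 gives $v_{l-1}(t)\ge\frac12\int_0^tv_l-\gamma$ for $t\le\varepsilon$. Iterating,
$$\mathbf M(S)\ge v_0(\varepsilon)\ge\frac{(\varepsilon/2)^k}{k!}-\gamma e^{\varepsilon/2}.$$
Let $\gamma\to0$. ∎

## 4. Boundaries of balls are essential

In this section $X\subset Z$ is compact, $\mathcal H^{m+1}(X)=0$, $R\in\mathbf I_m(Z)$ is supported in $X$, and $x\in\operatorname{spt}R$. The dimension hypothesis supplies a cocycle that detects $R$ near $x$ at some tiny scale. Local connectedness then carries it to a definite scale.

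**Lemma 3.** *For every $\rho>0$ there are Lipschitz functions $u_0,\dots,u_m:Z\to[0,1]$ and $\kappa>0$ such that:*

- *$R(u_0,\dots,u_m)\ne0$, and $u_0=0$ on $X\setminus B(x,\rho)$;*
- *for each $a\in X$, some $u_i$ is identically $0$ or identically $1$ on $B(a,\kappa)$.*

*Proof.* Choose a Lipschitz tuple $F=(f,\pi_1,\dots,\pi_m)$ with $R(F)\ne0$, where $f\ge0$ on $X$ and $f=0$ on $X\setminus B(x,\rho)$. Since $\mathcal H^{m+1}(X)=0$, the set $F(X)\subset\mathbb R^{m+1}$ is Lebesgue null. Also,
$$R(F)=\int_0^\infty R(\chi_{\{f>\tau\}},\pi)\,d\tau.$$
By Fubini there is $\tau>0$ such that $R(\chi_{\{f>\tau\}},\pi)\neq0$ and the compact set $E=\pi(X\cap\{f=\tau\})$ is null in $\mathbb R^m$.

Let $\theta$ be the density of $\pi_\#(R\llcorner\{f>\tau\})$, so that $\int\theta\ne0$. The open set $\mathbb R^m\setminus E$ is a countable union of non-overlapping closed cubes. One of them, $C=I_1\times\dots\times I_m$, has $\int_C\theta\ne0$. For $i\ge1$ put $u_i=g_i\circ\pi_i$, where $g_i$ rises affinely from $0$ to $1$ on $I_i$ and is constant on either side. Then
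$$R(\chi_{\{f>\tau\}},u_1,\dots,u_m)=|C|^{-1}\int_C\theta\ne0.$$

Near each point outside $\pi^{-1}(C)$, one of $u_1,\dots,u_m$ is identically $0$ or $1$. On the compact set $X\cap\pi^{-1}(C)$ we have $|f-\tau|>h$ for some $h>0$. So near each point of that set, $u_0=\min\{1,(f-\tau)_+/h\}$ is constant and equal to $\chi_{\{f>\tau\}}$. By (L), we may replace $\chi_{\{f>\tau\}}$ by $u_0$ in the last display. Compactness of $X$ gives $\kappa$. ∎

**Proposition 4.** *Let $t>0$. Suppose that $\operatorname{spt}R\subset\bar B(x,2t)$, that $\operatorname{spt}\partial R$ misses $B(x,t)$, and that $X\cap\bar B(x,6\Lambda t)$ is $\lambda$-linearly locally $m$-connected in $X$. Then $\partial R$ is $\varepsilon$-essential for $\varepsilon=t/(12\Lambda)$.*

*Proof.* Put $Y=\operatorname{spt}R$, and apply Lemma 3 with $\rho=t/2$. Fix an $\varepsilon'$-partition of unity on $Y$ with centres in $Y$, where $\varepsilon'\le\varepsilon$ and $6\Lambda\varepsilon'<\kappa$.

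*Step 1: a cocycle at a tiny scale.* Define
$$c(y_0,\dots,y_m)=u_0(y_0)\prod_{i=1}^m\big(u_i(y_i)-u_i(y_{i-1})\big).$$
By the Leibniz rule for cup products, $\delta c=\prod_{i=0}^m(u_i(y_{i+1})-u_i(y_i))$. So $\delta c=0$ on tuples in any ball $B(a,\kappa)$ with $a\in X$.

Put $\tilde u_i=\sum_ju_i(q_j)\phi_j$. Sum over $j_m,j_{m-1},\dots,j_0$ in turn, discarding constants in slots $\ge1$. This gives the first equality in
$$\langle R,c\rangle=R(\tilde u_0,\dots,\tilde u_m)=R(u_0,\dots,u_m)\ne0.\tag{7}$$
For the second, replace $\tilde u_i$ by $u_i$ one slot at a time. Each error term has $v=u_i-\tilde u_i$ in slot $i$. Both $u_0$ and $\tilde u_0$ vanish on $\operatorname{spt}\partial R$, so by (A) we may move $v$ to slot $0$, up to sign. At each $a\in Y$ some index $l$ has $u_l(a)=\tilde u_l(a)\in\{0,1\}$, and $l\ne i$ if $v(a)\ne0$. So the error vanishes by (L).

*Step 2: simplices.* For $y_0,\dots,y_k\in Y$ with $k\le m+1$, we construct a singular simplex $[y_0,\dots,y_k]$ in $X$ with these vertices. Its faces will be the $[y_0,\dots,\widehat{y_i},\dots,y_k]$, and it will lie in $\bar B(y_0,k\lambda^kD)$, where $D=\operatorname{diam}\{y_0,\dots,y_k\}\le4t$.

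If $D=0$, take the constant simplex. Otherwise, by induction on $k$, the faces form a continuous $(k-1)$-sphere in $\bar B(y_0,k\lambda^{k-1}D)$. Each face is within $4\Lambda t$ of a point of $Y$, so this sphere also lies in $\bar B(x,6\Lambda t)$. The connectedness hypothesis fills it in as required.

For $y\in Z$, let $\bar y$ be a nearest point of $Y$. If $a\in Y$ and $y_0,\dots,y_m\in\bar B(a,h)$, then $\bar y_i\in\bar B(a,2h)$, so
$$[\bar y_0,\dots,\bar y_m]\text{ lies in }\bar B(a,6\Lambda h).\tag{8}$$

*Step 3: a cocycle at scale $\varepsilon$.* Let $P$ be the subdivision map for the cover of $X$ by the balls $B(a,\kappa)$, $a\in X$. Evaluate $c$ on singular chains through the vertices of their simplices, and set
$$\hat c(y_0,\dots,y_m)=c\big(P[\bar y_0,\dots,\bar y_m]\big).$$
Since $P$ is a chain map and $\delta c$ vanishes on small simplices, $\delta\hat c=0$ everywhere. Hence $\hat c=\delta b$, where $b=\hat c(x,\cdot)$.

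Let $a\in\operatorname{spt}\partial R$ and $y_0,\dots,y_m\in\bar B(a,\varepsilon)$. By (8), the simplex $[\bar y_0,\dots,\bar y_m]$ lies in $X\cap\bar B(a,t/2)$, where $u_0=0$. So $\hat c(y_0,\dots,y_m)=0$. Thus $b$ is $\varepsilon$-closed along $\operatorname{spt}\partial R$.

Finally, if $R(\phi_J)\ne0$, then $[q_J]$ is small by (3) and (8), so $\hat c(q_J)=c(q_J)$. By (4) and (7),
$$\langle\partial R,b\rangle=\langle R,\hat c\rangle=\langle R,c\rangle\ne0.\qquad∎$$

## 5. Limits of essential cycles

**Lemma 5.** *Let $D_n$ be compactly supported $k$-cycles of bounded mass that converge weakly to $0$. If the functions $f_i^n$ are uniformly bounded and uniformly Lipschitz, then $D_n(f_0^n,\dots,f_k^n)\to0$.*

*Proof.* By (A), $D_n$ is alternating in all its slots, so it acts as a measure in each. We may therefore let the slots depend on $n$ one at a time, and it suffices to prove the following.

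> Let $\ell_n$ be signed measures of total variation at most $M$, supported in compact sets $K_n$, with $\ell_n(f)\to0$ for every bounded Lipschitz $f$. Then $\ell_n(f_n)\to0$ for every uniformly bounded, uniformly Lipschitz sequence $f_n$.

Suppose instead that $|\ell_n(f_n)|$ is bounded away from $0$ along a subsequence. By Arzelà–Ascoli, we may assume that $f_n$ converges uniformly on every $K_i$ to a bounded Lipschitz function $f$, which we extend to $Z$ by McShane's formula and truncation. Replace $f_n$ by a fixed multiple of $(f_n-f)_+$ or $(f_n-f)_-$, and pass to a further subsequence. For some $\gamma>0$ we then have
$$0\le f_n\le1,\quad\operatorname{Lip}f_n\le1,\quad|\ell_n(f_n)|\ge3M\gamma,\quad f_n\le\gamma\text{ on }K_i\text{ for }i<n.$$

Put $g_n=(f_n-2\gamma-d(\cdot,K_n)/\gamma)_+$. On $K_n$ we have $|f_n-g_n|\le2\gamma$, so $|\ell_n(g_n)|\ge M\gamma$.

If $g_i(y)>0$, then $d(y,K_i)<\gamma$, so $g_n(y)=0$ for all $n>i$. The sets $\{g_i>0\}$ are thus disjoint, and $\sum a_ig_i$ is bounded and Lipschitz for every $(a_i)\in\ell^\infty$. It follows that the vectors $(\ell_n(g_i))_i\in\ell^1$ tend weakly to $0$. By Schur's theorem $\ell_n(g_n)\to0$, a contradiction. ∎

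Call sets $K_n$ *uniformly totally bounded* if, for every $\eta>0$, their $\eta$-separated subsets have cardinality bounded independently of $n$.

**Proposition 6.** *Let $S_n$ be $\varepsilon$-essential $k$-cycles of bounded mass that converge weakly to a cycle $S$. If the supports $K_n=\operatorname{spt}S_n$ are uniformly totally bounded, then $S$ is $\varepsilon/4$-essential.*

*Proof.* By (1), $K=\operatorname{spt}S$ is totally bounded, hence compact. The $1$-Lipschitz functions $d(\cdot,K_n)$ then tend to $0$ uniformly on $K$.

Put $\eta=\varepsilon/12$, and let $q_1^n,\dots,q_N^n$ be a maximal $\eta$-separated subset of $K_n$. For large $n$, every point of $K_n\cup K$ is within $2\eta$ of this net. So (2) gives a $3\eta$-partition of unity $(\phi_j^n)$ on $K_n\cup K$.

Let $\Sigma$ be the set of $J\in\{1,\dots,N\}^{k+2}$ such that $q_J^n$ lies in some $\bar B(a,\varepsilon)$ with $a\in K_n$. After passing to a subsequence, neither $N$ nor $\Sigma$ depends on $n$. Consider the vector space and linear forms
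$$W=\{\beta:\{1,\dots,N\}^{k+1}\to\mathbb R\ \mid\ \delta\beta=0\text{ on }\Sigma\},\qquad L_n(\beta)=\sum_J\beta(J)\,S_n(\phi_J^n).$$
A cochain showing that $S_n$ is essential restricts, on the net, to an element of $W$. By Proposition 2(1), $L_n$ is nonzero on this element. The equations defining $W$ have integer coefficients, so $W$ has a finite basis of integer vectors. Along a further subsequence, one such vector $\beta$ has $L_n(\beta)\ne0$ for all $n$.

Extend $\beta$ to an integer-valued cochain $b_n$ on $Z$ by replacing each argument with the index of a nearest net point. If $a\in K_n\cup K$, choose a net point $q$ within $2\eta$ of $a$. Points of $\bar B(a,3\eta)$ have their nearest net points in $\bar B(q,10\eta)\subset\bar B(q,\varepsilon)$. Hence $b_n$ is $3\eta$-closed along $K_n\cup K$.

By Proposition 2(2), $\langle S_n,b_n\rangle=L_n(\beta)$ is a nonzero integer. By Lemma 5,
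$$\langle S_n,b_n\rangle-\langle S,b_n\rangle=\sum_J\beta(J)\,(S_n-S)(\phi_J^n)\to0.$$
So $\langle S,b_n\rangle\ne0$ for large $n$. Since $3\eta=\varepsilon/4$, this proves the claim. ∎

## 6. Proof of the theorem

Put $r_0=r/(12\Lambda)$. Discard finitely many $n$, so that the hypotheses hold and $d(z,z_n)<r/4$ for all $n$. By (1), $\operatorname{spt}\partial T$ misses $B(z,r)$.

*Total boundedness.* Let $x\in X_n\cap B(z_n,r/2)$. For almost every $t<r_0$, Proposition 4 applies to $R=T_n\llcorner\bar B(x,t)$. Proposition 2(3) and (S) then give
$$\|T_n\|(B(x,s))\ge\frac{s^m}{m!\,(24\Lambda)^{m-1}}\qquad(s\le r_0).$$
The masses are bounded, so the sets $X_n\cap B(z_n,r/2)$ are uniformly totally bounded.

*Convergence of slices.* Write $B_\tau=\bar B(z,\tau)$. After passing to a subsequence, the images of $\|T_n\|+\|T\|$ under $d(z,\cdot)$ converge vaguely to a finite measure $\nu$ on $[0,\infty)$. If $\nu(\{\tau\})=0$, then $T_n\llcorner B_\tau\to T\llcorner B_\tau$ weakly. To see this, replace $\chi_{B_\tau}$ by a Lipschitz cutoff that equals $1$ on $B_\tau$ and $0$ outside $B_{\tau+h}$. On a fixed test tuple, the upper limit of the errors is $O(\nu([\tau,\tau+h]))$, which tends to $0$ with $h$.

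So, for almost every $\tau<r_0$, the cycles $S_n=\partial(T_n\llcorner B_\tau)$ converge weakly to the cycle $S=\partial(T\llcorner B_\tau)$. By (S) and Fatou's lemma, for almost every such $\tau$ a subsequence of the $S_n$ has bounded mass. Their supports lie in $X_n\cap B(z_n,r/2)$.

*Conclusion.* Fix such a $\tau$. Once $d(z,z_n)\le\tau/3$, Proposition 4 applies to $R=T_n\llcorner B_\tau$, with $x=z_n$ and $t=2\tau/3$. So $S_n$ is $\tau/(18\Lambda)$-essential. By Proposition 6, $S$ is $\tau/(72\Lambda)$-essential. Proposition 2(3) and (S) now give, for $s\le r_0$,
$$\|T\|(B(z,s))\ge\int_0^s\frac1{(m-1)!}\Big(\frac\tau{144\Lambda}\Big)^{m-1}d\tau=\frac{s^m}{m!\,(144\Lambda)^{m-1}}.\qquad∎$$

## 7. Complement: Nagata dimension alone suffices

This section is not needed for the theorem of [SW].

**Proposition 7.** *The theorem remains true if the hypothesis $\mathcal H^{m+1}(X_n)=0$ is replaced by the hypothesis that $X_n$ has Nagata dimension at most $m$.*

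*Proof.* The hypothesis was used only in Lemma 3, to make $F(X)$ null. Start with $F$ as in that proof, but with $\rho/2$ in place of $\rho$. We perturb it so that the image of $X$ is null.

By the definition of Nagata dimension, for each $h>0$ there is a cover of $X$ by nonempty sets $A_j$ of diameter $O(h)$, such that every subset of $X$ of diameter at most $h$ meets at most $m+1$ of them. The cover is finite because $X$ is compact. Normalize the functions $(h/2-d(\cdot,A_j))_+$ to a partition of unity $(\phi_j)$ on $X$. These functions are $O(1/h)$-Lipschitz, and at most $m+1$ of them are nonzero at any point.

Choose $q_j\in A_j$ and put $F_h=\sum_jF(q_j)\phi_j$. Then $F_h(X)$ lies in finitely many affine $m$-simplices, so it is null. Also $|F_h-F|=O(h)$ on $X$.

The maps $F_h$ are uniformly Lipschitz. For $d(y,y')\ge h$ this follows from the last estimate. For $d(y,y')<h$ it follows from
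$$F_h(y)-F_h(y')=\sum_j(F(q_j)-F(y))(\phi_j(y)-\phi_j(y')),$$
which has at most $2m+2$ nonzero terms, each $O(d(y,y'))$.

Extend each coordinate of $F_h-F$ to $Z$ with the same supremum and Lipschitz constant. The continuity axiom for currents gives $R(F_h)\to R(F)\ne0$. For small $h$, the first coordinate of $F_h$ is nonnegative on $X$ and vanishes on $X\setminus B(x,\rho)$. So the proof of Lemma 3 applies with $F_h$ in place of $F$. ∎
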